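\documentclass[11pt,twoside]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}

\newcommand{\dfn}[1]{\textbf{\emph{#1}}}

\title{Reconstructing a shellable sphere one cycle at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, elementary proof of Yang's theorem that a shellable simplicial sphere is determined by its facet-ridge graph. Kalai's counting argument supplies a single ordering of the facets. A parity argument then recovers the cycles around the faces of codimension two, one after another, and these cycles determine the sphere. Once the ordering is known, the reconstruction takes polynomial time.
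\end{abstract}

\section{Introduction}\label{sec:intro}

Blind and Mani \cite{BM} proved in 1987 that a simplicial polytope is determined by its facet-ridge graph, or dually, that a simple polytope is determined by its graph. Kalai \cite{Kalai} soon found a short constructive proof. His ideas were refined by Joswig, Kaibel, and K\"orner \cite{JKK} and by Kaibel \cite{Kaibel}, and Friedman \cite{Friedman} later obtained a polynomial time algorithm. The following question goes back to \cite{BM}; Kalai conjectured that the answer is yes.

\begin{problem}\label{prob:main}
Must two simplicial spheres with isomorphic facet-ridge graphs be isomorphic?
\end{problem}

The proofs in \cite{BM, Kalai} use the fact that, in a polytope, the facets containing any prescribed face can be put at the start of a shelling. Ceballos and Doolittle \cite{CD} extended the argument of Blind and Mani to strongly shellable spheres, and in particular to spherical subword complexes. The theorem for all shellable spheres is due to Yang \cite{Yang}.

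\begin{theorem}\label{thm:main}
A shellable simplicial sphere can be reconstructed from its facet-ridge graph. Moreover, every isomorphism between the facet-ridge graphs of two shellable simplicial spheres is induced by an isomorphism of the spheres.
\end{theorem}

Yang's argument lists all good acyclic orientations of the graph and uses them to single out certain $k$-systems for every $k$. It proves that these are unique by a process of removing free facets together with several nested inductions, one of them on the dimension. The purpose of this paper is to give a much simpler proof. We need one ordering of the facets, only the faces of codimension two, and one induction along the ordering. The only topological input is that each ridge of a sphere lies in exactly two facets. We use no result of \cite{Yang}. In particular, we avoid the removal of free facets, which cannot always be carried out as claimed there (see the final remark).

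Three of our ingredients are known for polytopes. Lemma \ref{lem:vertices}, which says that the cycles around codimension two faces determine everything, is the starting point of Blind and Mani; see \cite[Section 2]{Kaibel}. Proposition \ref{prop:good} is Kalai's count in the form given in \cite{JKK}; Yang observed that Kalai's count applies to shellable spheres, and also proceeds by induction along a shelling. The rerouting step in the proof of Lemma \ref{lem:parity} is standard and appears, for instance, in \cite[Section 4]{Kaibel}. The new ingredient is Lemma \ref{lem:trace}, a rule that traces each cycle using edge cuts built from the earlier cycles. We call these cuts walls, as they are modeled on the hyperplanes of a cube complex \cite{Sageev}.

Section \ref{sec:prelim} collects the basic facts. Sections \ref{sec:good} and \ref{sec:walls} treat good orderings and walls, respectively, and Section \ref{sec:main} contains the tracing rule and the proof of Theorem \ref{thm:main}.

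\section{Preliminaries}\label{sec:prelim}

We refer to \cite[Chapter 8]{Ziegler} for background. Theorem \ref{thm:main} is trivial for the $0$-sphere, so throughout the paper $\Delta$ is a shellable simplicial $(d-1)$-sphere with $d \ge 2$. Its \dfn{facets} have $d$ vertices, its \dfn{ridges} have $d-1$ vertices, and each ridge lies in exactly two facets. The \dfn{facet-ridge graph} $G$ has the facets as nodes, two of them being adjacent when they share a ridge. The word ``vertex'' always refers to $\Delta$. For a face $\sigma$, let $G_\sigma$ be the subgraph of $G$ induced by the facets containing $\sigma$.

A \dfn{shelling} is a linear ordering of the facets with the following property: a face that lies in a facet $T$ and in some earlier facet also lies in an earlier neighbor of $T$. Thus, in a shelling, every node of $G_\sigma$ except the first has an earlier neighbor in $G_\sigma$. In particular, $G_\sigma$ is connected.

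Suppose that $\sigma$ is a face with $d-2$ vertices. Its link is a $2$-regular graph whose line graph is the connected graph $G_\sigma$. Hence the link is a cycle $u_0, \dots, u_m$, and $G_\sigma$ is the cycle formed by the facets $\sigma \cup \{u_i, u_{i+1}\}$, with indices modulo $m+1$. We call $G_\sigma$ a \dfn{ring}. Any two distinct edges $AT$ and $TB$ of $G$ lie on exactly one ring, namely the one with $\sigma = A \cap T \cap B$.

A \dfn{dart} is an ordered pair $(X,Y)$ of adjacent facets. It \dfn{drops} the unique vertex of $X \setminus Y$. Each vertex of $X$ is dropped by exactly one dart starting at $X$. If $Y,X,W,Z$ are consecutive nodes of a ring $C$, in either direction and with $Z=Y$ when $C$ is a triangle, then the darts $(X,Y)$ and $(W,Z)$ are \dfn{paired} by $C$. The vertex dropped by $(X,Y)$ is one of the $u_i$, so we have:
\begin{enumerate}[label=(R)]
\item\label{R} The vertex dropped by $(X,Y)$ lies in $X$ and $W$ and in no other facet of $C$. In particular, paired darts drop the same vertex.
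\end{enumerate}

\begin{lemma}\label{lem:vertices}
Two darts drop the same vertex if and only if they are joined by a chain of pairings. Consequently, $G$ and its set of rings determine $\Delta$.
\end{lemma}

\begin{proof}
The ``if'' direction follows from \ref{R}. Conversely, let $(X,Y)$ drop $v$, and let $W$ be a neighbor of $X$ that contains $v$. The ring through $Y,X,W$ pairs $(X,Y)$ with a dart starting at $W$, which by \ref{R} is the one that drops $v$. Since $G_{\{v\}}$ is connected, repeating this step reaches every dart that drops $v$.

The vertices of $\Delta$ therefore correspond to the classes of darts under chains of pairings, and the facet $X$ consists of the classes of the darts starting at $X$.
\end{proof}

\section{Good orderings}\label{sec:good}

Let $<$ be a linear ordering of the nodes of $G$. A \dfn{peak} of a ring is a node of the ring that comes later than both of its neighbors on the ring. The last node of a ring is always a peak. The ordering is \dfn{good} if every ring has exactly one peak. Let $k_T$ be the number of earlier neighbors of $T$ in $G$, and put
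\[
p(<) := \sum_{T} \binom{k_T}{2}.
\]
This number depends only on the ordered graph.

\begin{proposition}\label{prop:good}
Every shelling is good, and the good orderings are exactly those that minimize $p$.
\end{proposition}

\begin{proof}
In a shelling, each ring has just one local minimum, because all of its nodes but the first have an earlier neighbor on it. Local minima and peaks alternate around a cycle, so each ring has just one peak.

In any ordering, a node $T$ and two of its earlier neighbors determine one ring with a peak at $T$. Hence $p(<)$ is the total number of peaks of all rings. This is at least the number of rings, with equality exactly when $<$ is good. Shellings attain equality.
\end{proof}

\section{Walls}\label{sec:walls}

Fix a good ordering and a facet $T$. Let $G_{<T}$ be the subgraph of $G$ induced by the facets earlier than $T$. The rings contained in $G_{<T}$ are exactly those whose peak is earlier than $T$.

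\begin{definition}
Let $(X,Y)$ be a dart of $G_{<T}$. Consider all darts joined to $(X,Y)$ by a chain of pairings that uses only rings contained in $G_{<T}$, including $(X,Y)$ itself. The set of edges underlying these darts is the \dfn{wall} $\omega_T(X,Y)$.
\end{definition}

If $(X,Y)$ drops $v$, then so do all of these darts. Therefore:
\begin{enumerate}[label=(W)]
\item\label{W} Every edge of $\omega_T(X,Y)$ has exactly one end that contains $v$.
\end{enumerate}

\begin{lemma}\label{lem:parity}
Let $\omega = \omega_T(X,Y)$ be a wall. If two paths in $G_{<T}$ have the same ends, then the numbers of their edges in $\omega$ have the same parity.
\end{lemma}

\begin{proof}
First, a ring $C \subseteq G_{<T}$ has either zero or two edges in $\omega$. Indeed, if one of the darts defining $\omega$ runs along $C$, then the dart paired with it by $C$ gives a second edge of $C$ in $\omega$. By \ref{R} and \ref{W}, there is no third.

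Now let $E$ be the symmetric difference of the edge sets of the two paths. Every node has even degree in $E$, and we must show that $|E \cap \omega|$ is even. If $E$ is nonempty, let $S$ be the last node that it touches, and choose two edges of $E$ at $S$. The ring $C$ through these edges has a peak at $S$. Since the ordering is good, $S$ is the last node of $C$, and so $C \subseteq G_{<T}$. Replace $E$ by its symmetric difference with the edge set of $C$. All degrees remain even and the parity of $|E \cap \omega|$ is unchanged. The degree of $S$ goes down by two, and no later node is touched. After finitely many such steps $E$ is empty, so $|E \cap \omega|$ was even.
\end{proof}

\section{Main Result}\label{sec:main}

We keep a good ordering fixed. By Lemma \ref{lem:vertices}, it remains to find the rings, and we do so in the order of their peaks. On reaching a facet $T$ we know all rings in $G_{<T}$, and hence all walls $\omega_T(X,Y)$. The next lemma shows that the walls dictate every step of a ring with peak $T$.

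\begin{lemma}\label{lem:trace}
Let $T = X_0, X_1, \dots, X_m$ be the nodes, in cyclic order, of a ring with peak $T$. Let $1 \le j < m$, and let $Y \ne X_{j-1}$ be a neighbor of $X_j$ in $G_{<T}$. Then $Y = X_{j+1}$ if and only if deleting the edges of $\omega_T(X_j,Y)$ from $G_{<T}$ separates $X_j$ from $X_m$.
\end{lemma}

\begin{proof}
Let $G_\sigma$ be the ring, let $v$ be the vertex dropped by $(X_j,Y)$, and let $\omega = \omega_T(X_j,Y)$. The path $Q = X_j, X_{j+1}, \dots, X_m$ lies in $G_{<T}$.

Suppose that $Y \ne X_{j+1}$. The two vertices of $X_j \setminus \sigma$ are dropped by the darts to $X_{j-1}$ and $X_{j+1}$, so $v \in \sigma$. Thus every node of $Q$ contains $v$. By \ref{W}, the path $Q$ avoids $\omega$, and $\omega$ does not separate $X_j$ from $X_m$.

Suppose that $Y = X_{j+1}$. By \ref{R}, the only facets of the ring that contain $v$ are $X_{j-1}$ and $X_j$. By \ref{W}, the first edge of $Q$ is then its only edge in $\omega$. By Lemma \ref{lem:parity}, every path from $X_j$ to $X_m$ in $G_{<T}$ has an odd number of edges in $\omega$. Hence $\omega$ separates $X_j$ from $X_m$.
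\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given the abstract graph $G$, we proceed as follows.
\begin{enumerate}
\item Choose an ordering of the nodes that minimizes $p$. It is good by Proposition \ref{prop:good}.
\item Go through the nodes $T$ in this order. Inductively, we know the rings with peak earlier than $T$, and therefore the walls in $G_{<T}$. The rings with peak $T$ correspond to the pairs $\{A,B\}$ of earlier neighbors of $T$. For each pair, set $X_0 = T$ and $X_1 = A$, and apply Lemma \ref{lem:trace}, with $B$ as the node $X_m$, to find $X_2, X_3, \dots$ until $B$ is reached.
\item All rings are now known, and Lemma \ref{lem:vertices} recovers $\Delta$.
\end{enumerate}

For the second assertion, let $\varphi$ be an isomorphism from $G$ to the facet-ridge graph of a shellable sphere $\Delta'$. It carries the chosen ordering to an ordering that again minimizes $p$. Step 2 refers only to the ordered graph, so $\varphi$ carries the rings of $\Delta$ onto the rings of $\Delta'$. It therefore induces a bijection between the classes of darts, that is, between the vertices of $\Delta$ and those of $\Delta'$. This bijection maps each facet $X$ onto $\varphi(X)$.
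\end{proof}

\begin{example}
Let $\Delta$ be the boundary of the octahedron. We label the nodes of $G$ by $0, \dots, 7$, so that two nodes are adjacent when their binary expansions differ in one digit. The natural ordering is good. The first ring to appear is $3,1,0,2$, and $G_{<5}$ consists of this ring and the edge $04$.

Let us trace the ring with peak $5$ from $A = 1$ to $B = 4$. At the node $1$, the wall $\omega_5(1,0) = \{01,23\}$ separates $1$ from $4$, while $\omega_5(1,3) = \{13,02\}$ does not. So we move to $0$. There, $\omega_5(0,4) = \{04\}$ separates $0$ from $4$, while $\omega_5(0,2) = \{13,02\}$ does not. The ring is $5,1,0,4$.
\end{example}

\begin{remark*}
Steps 2 and 3 consist of polynomially many computations of connected components. Thus the facets of $\Delta$ can be computed in polynomial time from $G$ and any shelling order of its nodes. We make no such claim for Step 1. As in \cite{Yang}, shellability is a hypothesis on every sphere considered. We do not exclude that a nonshellable sphere has the same graph as a shellable one, and we do not settle Problem \ref{prob:main}.
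\end{remark*}

\begin{remark*}
We close by explaining why we avoid free facets; nothing above depends on this remark. Let $T_1, \dots, T_n$ be a shelling, and let $\rho_i$ be the restriction face of $T_i$, that is, its minimal face lying in no earlier facet. Claim 5.1.2 in the arXiv version of \cite{Yang} asserts that the facets among $T_i, \dots, T_n$ that do not contain $\rho_i$ can be removed one by one, each being free at its turn. Freeness, as defined there, makes $T_1, \dots, T_{i-1}$ followed by the removed facets a shelling of the complex that they generate. For every vertex $v \notin T_1$, the set $\{v\}$ is a restriction face. So the facets avoiding $v$ would always generate a shellable complex.

This can fail. Lutz \cite{Lutz} showed that there is a nonshellable $3$-ball $B$ with $9$ vertices, and that every $3$-sphere with $10$ vertices is shellable. Take a shelling of the sphere $B \cup (v * \partial B)$. If $v \notin T_1$, this is already a counterexample. Otherwise, subdivide $T_1$ at a new interior vertex, and replace $T_1$ in the shelling by the four new facets, starting with the one that avoids $v$. The facets avoiding $v$ now form $B$ with one tetrahedron stacked on a boundary triangle. This ball is not shellable, since omitting that tetrahedron from a shelling would leave a shelling of $B$.
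\end{remark*}

\end{document}
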